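\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}
\title{Accelerated expansion of the Universe\\ and the number of Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higgs doublets have been proposed as the scalar fields behind the dark energy, but the existing models displace a doublet by the Planck mass and have to switch off its gauge couplings. We keep these couplings, so that the $W$ mass confines the fields to the electroweak scale $\nu$, and ask when $N$ doublets can still give an evolving dark energy. For canonical kinetic terms and any renormalizable potential, however finely tuned, fields released from rest obey $1+\omega\le 2\times10^{-14}(2N-1)^2\,3^{2N-1}c$, where $c$ is the logarithmic slope of their valley in Planck units. For two doublets this is $5\times10^{-12}c$. If the valley is flat because of a symmetry, its diameter is at most $\pi2^{N-3}\nu$. This bound is sharp, and a Planckian decay constant is possible exactly when $N\ge57$. In the other direction, we prove that two gauge invariant models reproduce quintessence with a negligible change of the $W$, $Z$ and fermion masses. One is a renormalizable chain of 57 doublets. The other has only two doublets, one of them inert, and one derivative operator.
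\end{abstract}

\section{Introduction}

Whether the accelerated expansion of the Universe can come from the Higgs sector is a natural question, the more so since recent data suggest that the dark energy evolves \cite{DESI}. Usman and Qadir proposed an ultralight second doublet for this purpose, first in the inert and general two Higgs doublet models \cite{Usman,UQ17} and then in the uplifted double well model (UDW-2HDM) \cite{UQ,UQlong}. Their numerical solution starts with the second doublet at the reduced Planck mass $M_P$, and that doublet is assigned much weaker gauge couplings than the first \cite{UQlong}. The recent extension to three doublets likewise takes the gauge couplings of the dark energy doublet to zero \cite{Farhan}. However, $SU_L(2)$ invariance gives all doublets the same coupling, and a displacement of $M_P$ then makes the $W$ mass of order $M_P$.

This does not settle the question, because a long valley can be wound into a small region of field space. The clockwork mechanism does just that \cite{ChoiIm,KR}. It has been applied to dark energy with gauge singlets \cite{Bordin}, and chains of doublets have been used to enhance the couplings of the QCD axion \cite{DMN,Darme}.

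In this work we treat any number $N$ of doublets with their full gauge couplings. We bound the equation of state for every polynomial potential (eq.~\eqref{main}), and for two doublets for every suitably bounded analytic potential (eq.~\eqref{analytic}). We find the exact limit on the field range that a symmetry can protect (eq.~\eqref{diam}). We show that the dark energy of the UDW-2HDM reduces to a cosmological constant once the $W$ mass is imposed (eq.~\eqref{udw}). Finally we give two models in which doublets do act as quintessence (eq.~\eqref{track}). The second recovers the expansion history of ref.~\cite{UQ} with the same field content and with gauge invariance intact. As in ref.~\cite{UQ}, the analysis is classical and homogeneous.

\section{$N$-Higgs doublet model}

We take $N\ge2$ doublets $\phi_i$ of equal hypercharge and the Lagrangian
\begin{equation}\label{L}
\mathcal L=\mathcal L^{SM}_{gf}+\mathcal L_Y+T_H-V_H,\qquad
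T_H=\sum_{i=1}^N(D_\mu\phi_i)^\dagger(D^\mu\phi_i),
\end{equation}
where $\mathcal L^{SM}_{gf}$ contains the gauge bosons and fermions, only $\phi_1$ enters the Yukawa term $\mathcal L_Y$, and $V_H$ is gauge invariant. Constant cross kinetic terms can be removed by a linear change of basis. Electric charge is unbroken, so we write
\[
\phi_i=\frac1{\sqrt2}\begin{pmatrix}0\\ z_i\end{pmatrix},\qquad z\in\mathbb C^N=\mathbb R^{2N},
\]
and denote the potential on these fields by $V(z)$. The gauge boson masses are $m_W=g|z|/2$ and $m_Z=\sqrt{g^2+g'^2}\,|z|/2$. Hence $|z|=\nu=246.22$ GeV today, whether or not the fields are at a minimum. During the epoch of interest we allow
\begin{equation}\label{ball}
|z|\le R=250\text{ GeV}.
\end{equation}
Our bounds are linear in $R$, so its precise value is unimportant. With $M_P=2.435\times10^{18}$ GeV we have $R/M_P<1.03\times10^{-16}$.

\subsection{Almost extremal values of the potential}\label{sec:sard}

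A slowly evolving dark energy needs a whole range of energies at which the potential is almost extremal. For a real polynomial $Q$ of degree at most $d\ge2$ in $n\ge2$ variables, and for $\gamma>0$, let
\[
\mathcal Z(\gamma)=\{Q(x):\ x\in\mathbb R^n,\ |x|\le R,\ |\nabla Q(x)|\le\gamma\}.
\]
Yomdin showed that this set is small whatever the coefficients of $Q$ may be \cite{Yomdin}. Related bounds that are exponential in $n$ are given in refs.~\cite{DK,LRT}. We need explicit constants, so we derive a version of his estimate.

We use the following classical fact \cite{Lelong,Chirka}. Let $Y\subset\mathbb C^m$ be an algebraic variety of pure dimension $n$. The $2n$-dimensional volume of $Y$ inside any ball of radius $r$ is at most $(\deg Y)\,\pi^nr^{2n}/n!$. If the centre lies on $Y$, this volume is at least $\pi^nr^{2n}/n!$.

Rescale $x$ and $Q$ so that $R=\gamma=1$, put $r=\sqrt2\,n$, and define
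\[
Y=\{(x,p)\in\mathbb C^{2n}:p=\nabla Q(x)\},\qquad
\widehat Y=\Big\{\Big(x,p,\frac{Q(x)}{r+1}\Big):(x,p)\in Y\Big\}.
\]
Both are smooth varieties of dimension $n$, and $\deg Y\le(d-1)^n$ by B\'ezout's theorem. Suppose that $\mathcal Z(1)$ contains $k$ values which differ pairwise by at least $\ell=2r(r+1)$. They give $k$ points of $\widehat Y$ with $|x|\le1$ and $|p|\le1$, at mutual distance at least $2r$. The open balls of radius $r$ about these points are disjoint, and inside them
\[
|p|<r+1,\qquad |(x,p)|<r+\sqrt2 .
\]
Now $\widehat Y$ is the graph over $Y$ of the holomorphic function $u=Q/(r+1)$, so its volume element is $1+|du|^2$ times that of $Y$. On $Y$ we have $dQ=p\cdot dx$, and therefore $|du|\le1$ in the balls. Comparing the lower volume bound for $\widehat Y$ with the upper one for $Y$ gives
\[
k\,r^{2n}\le2(d-1)^n(r+\sqrt2)^{2n},\qquad\text{so}\qquad
k\le2\Big(1+\frac1n\Big)^{2n}(d-1)^n<15(d-1)^n .
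\]
The set $\mathcal Z(1)$ is compact. Choose its least element, then the least element that exceeds it by at least $\ell$, and so on. This covers it by fewer than $15(d-1)^n$ intervals of length $\ell$. Since $\ell+2=4n^2+2\sqrt2\,n+2\le6n^2$, restoring the units gives
\begin{equation}\label{sard}
\text{measure}\,\{E:\operatorname{dist}(E,\mathcal Z(\gamma))\le\gamma R\}\le\gamma L,
\qquad L=90\,n^2(d-1)^nR .
\end{equation}

A hypercharge rotation makes $z_1$ real without changing $|z|$, $V$ or $|\nabla V|$, and restricting $V$ to real $z_1$ cannot increase its gradient. Thus eq.~\eqref{sard} holds for any Higgs potential of degree at most $d$, with
\[
n=2N-1 .
\]

\subsection{Vacua related by a symmetry}\label{sec:sym}

The usual way to protect a flat valley from radiative corrections is to make it the orbit of a symmetry \cite{Frieman}. Let $V_H=V_0+V_1$, where $V_0$ is renormalizable and $V_1$ is a small breaking term. Let $G\subset U(N)$ be the identity component of the group of Higgs family transformations that preserve $V_0$. It need not be abelian. The Goldstone manifold $\mathcal M$ is the $G$-orbit of a vacuum with $|z|=\nu$, modulo the overall phase, with the metric given by $T_H$. We bound its diameter by adapting the integer matrix method that Ivanov, Keus and Vdovin used to classify abelian symmetries \cite{IKV}.

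Take two points $z$ and $Uz$ of the orbit. The element $U$ lies in a maximal torus of the compact connected group $G$, and we choose a basis of doublets in which this torus is diagonal. Under $\phi_a\to e^{i\alpha_a}\phi_a$, each monomial of $V_0$ acquires a phase $m\cdot\alpha$. Call the vectors $e_a-e_b$ roots. A monomial contains at most two fields and equally many conjugate fields, so $m$ is a sum of at most two roots. Let $A\subset\mathbb R^N$ be the space of all $\alpha$ orthogonal to every $m$ that occurs, and let $k=\dim A$. Then $\operatorname{diag}(e^{i\alpha})\in G$ for all $\alpha\in A$, and $U$ is of this form. If $k=1$ then $U$ is an overall phase, so let $k\ge2$.

Choose $N-k$ independent vectors $m$, and complete them with roots $b_1,\dots,b_{k-1}$ to a basis of the hyperplane $\sum_a y_a=0$. For $y$ in this hyperplane and $1\le l\le k-1$, set
\begin{equation}\label{cramer}
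q^{(l)}\cdot y={\det}'\big(m_1,\dots,m_{N-k},\,b_1,\dots,b_{l-1},\,y,\,b_{l+1},\dots,b_{k-1}\big),\qquad q^{(l)}_1=0,
\end{equation}
where $\det'$ is the determinant of these rows with the first column deleted. This defines integer vectors $q^{(l)}\in A$. We have $q^{(l)}\cdot b_j\ne0$ exactly when $j=l$, so together with $(1,\dots,1)$ they form a basis of $A$.

Put $y=e_a-e_b$ in eq.~\eqref{cramer} and expand each $m_j$ in roots. This gives at most $2^{N-k}$ determinants whose rows are roots. Each is a minor of the incidence matrix of a directed graph, and so equals $0$ or $\pm1$. Therefore
\[
|q^{(l)}_a-q^{(l)}_b|\le2^{N-k}.
\]
Up to an overall phase, $U=\operatorname{diag}(e^{i\alpha})$ with $\alpha=2\pi\sum_lt_lq^{(l)}$. Since the $q^{(l)}$ are integer vectors we may take $|t_l|\le1/2$. Then
\[
\max_a\alpha_a-\min_a\alpha_a\le\pi(k-1)2^{N-k}\le\pi2^{N-2}.
\]
A further overall phase makes $|\alpha_a|\le\pi2^{N-3}$ for all $a$. The path $\operatorname{diag}(e^{it\alpha})z$, $0\le t\le1$, joins the two points within the orbit and has length $(\sum_a\alpha_a^2|z_a|^2)^{1/2}$. \emph{Thus, for every renormalizable $V_0$ and any number of Goldstone bosons,}
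\begin{equation}\label{diam}
\operatorname{diam}\mathcal M\le\pi\,2^{N-3}\nu .
\end{equation}
If there is one Goldstone boson, $\mathcal M$ is a circle of circumference $2\pi f$, and its decay constant obeys $f\le2^{N-3}\nu$.

\subsection{Two explicit models}

\emph{The chain model.} To see that eq.~\eqref{diam} is sharp we use doubling charges, as in refs.~\cite{DMN,Darme}, but with no singlet. Choose $\nu_j>0$ with $\sum\nu_j^2=\nu^2$, write $\psi_j=\sqrt2\,\phi_j/\nu_j$, and let
\begin{align}
V_0&=\Lambda^4\Big[\sum_{j=1}^N(\psi_j^\dagger\psi_j-1)^2
+\sum_{j=2}^N\big((\psi_1^\dagger\psi_1)(\psi_j^\dagger\psi_j)-|\psi_1^\dagger\psi_j|^2\big)
+\sum_{j=2}^{N-1}|\psi_1^\dagger\psi_j-\psi_j^\dagger\psi_{j+1}|^2\Big],\nonumber\\
V_1&=\tfrac12\mu^4(\psi_1-\psi_2)^\dagger(\psi_1-\psi_2).\label{chain}
\end{align}
Every term is non-negative. The potential $V_0$ has a $U(1)$ symmetry with charges $q_1=0$ and $q_j=2^{j-2}$ for $j\ge2$. The fermions are neutral under it, and it is broken only by the soft term $V_1$.

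The first two sums in $V_0$ vanish when the $\psi_j$ are parallel unit doublets. The third then fixes their relative phases to be $\psi_j=e^{iq_j\theta}\psi_1$. Hence $\mathcal M$ is a circle with $\theta$ of period $2\pi$, on which $V_1=\mu^4(1-\cos\theta)$. With $\hat q_j=q_j-\sum_i\nu_i^2q_i/\nu^2$, its decay constant is given by
\begin{equation}\label{f}
f^2=\sum_j\nu_j^2\hat q_j^2=\frac1{\nu^2}\sum_{i<j}\nu_i^2\nu_j^2(q_i-q_j)^2
\ge\Big(2^{N-2}\,\frac{\nu_1\nu_N}{\nu}\Big)^2 .
\end{equation}
As $\nu_1^2$ and $\nu_N^2$ tend to $\nu^2/2$, $f$ tends to $2^{N-3}\nu$. So eq.~\eqref{diam} cannot be improved for any $N$.

For $N\le56$, eq.~\eqref{diam} gives $f\le2^{53}\nu<0.92M_P$. For $N\ge57$, the choice $\nu_1=220$ GeV and $\nu_N=80$ GeV gives $f>1.05M_P$. \emph{Therefore a renormalizable Higgs sector made of doublets can have $f\ge M_P$ if and only if $N\ge57$.}

\medskip
\emph{The inert model with a derivative operator.} Now take $N=2$, let $\sigma=\phi_1^\dagger\phi_2+\phi_2^\dagger\phi_1$, and give up the canonical form of $T_H$:
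\begin{align}
T_H&=\sum_{i=1}^2(D_\mu\phi_i)^\dagger(D^\mu\phi_i)+\frac{\partial_\mu\sigma\,\partial^\mu\sigma}{2M^2},\nonumber\\
V_H&=\lambda\Big(\phi_1^\dagger\phi_1-\frac{\nu^2}2\Big)^2
+\lambda'\Big[(\phi_1^\dagger\phi_1)(\phi_2^\dagger\phi_2)-\frac{\sigma^2}4\Big]+\mathcal U\Big(\frac\sigma M\Big),\label{inert}
\end{align}
where $\lambda,\lambda'>0$ and $\mathcal U\ge0$. A kinetic term for a Higgs bilinear is the device of running kinetic inflation \cite{Takahashi,NT}. If $\mathcal U$ is even, the $Z_2$ symmetry $\phi_2\to-\phi_2$ is exact. If $\mathcal U(s)=m^2s^2/2$, then $V_H$ is an ordinary inert doublet potential.

In unitary gauge $\phi_1=(0,h/\sqrt2)^T$ and $\phi_2=(\phi_2^+,(\eta+i\chi)/\sqrt2)^T$, so that $\sigma=h\eta$. We use $s=h\eta/M$ as a field in place of $\eta$. The new operator is then $(\partial s)^2/2$, and
\[
V_H=\tfrac14\lambda(h^2-\nu^2)^2+\tfrac12\lambda'h^2\big(|\phi_2^+|^2+\tfrac12\chi^2\big)+\mathcal U(s).
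\]
In the inert vacuum $m_h^2=2\lambda\nu^2$ and $m_\chi^2=m_\pm^2=\lambda'\nu^2/2$. We choose $m_\chi>m_Z$, which closes all two-body decays of the $Z$ into the new scalars. The field $s$ meets the other fields only through $\eta=Ms/h$ in $|D_\mu\phi_2|^2$. Each such vertex, including the one for $h\to ss$, therefore carries at least one power of $M/\nu$. Taking $M$ small achieves in a gauge invariant way the decoupling that was assumed in refs.~\cite{UQlong,Farhan}.

\section{Higgs doublets as evolving dark energy}

We consider homogeneous neutral fields in an expanding flat FRW Universe, with vanishing gauge fields. Matter and radiation are separately conserved and have total density $\rho_m(a)>0$. For the Lagrangian \eqref{L} the equations are
\begin{equation}\label{eom}
\ddot z+3H\dot z+\nabla V=0,\qquad 3M_P^2H^2=\rho_{\rm DE}+\rho_m .
\end{equation}
With $K=|\dot z|^2/2$, the energy density and pressure satisfy
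\begin{equation}\label{rho}
\rho_{\rm DE}=K+V,\qquad P_{\rm DE}=K-V,\qquad 1+\omega=\frac{2K}{\rho_{\rm DE}},\qquad \dot\rho_{\rm DE}=-6HK .
\end{equation}
The only gauge current that need not vanish identically is the $Z$ charge density, proportional to $\sum_j\operatorname{Im}(\bar z_j\dot z_j)$. It scales as $a^{-3}$, so it is zero for fields released from rest.

\subsection{Bound on the equation of state}

In a winding valley $\nabla V(z)$ is dominated by the centripetal force that the heavy fields supply. The slope relevant to quintessence is the one at the floor of the valley. We therefore say that a solution has \emph{slope at most $\gamma$} on $[t_i,t_0]$ if for each $t$ in this interval there is a point $y$ with
\begin{equation}\label{slope}
|y|\le R,\qquad|\nabla V(y)|\le\gamma,\qquad|V(z(t))-V(y)|\le\gamma R .
\end{equation}
Every solution obeying eq.~\eqref{ball} has a finite slope, since one may take $y=z(t)$. We assume $\rho_{\rm DE}(t_0)>0$ and put
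\[
c=M_P\,\gamma/\rho_{\rm DE}(t_0).
\]

To see what $c$ measures, write $\nabla V(z)=F+V''(z)\,b$, where $F$ is the force on the light fields and $b$ is the displacement of the heavy ones. If the third derivative of $V$ is bounded by $\kappa$, Taylor's theorem at $y=z-b$ gives
\[
|\nabla V(y)|\le|F|+\tfrac12\kappa|b|^2,\qquad
|V(z)-V(y)|\le|F||b|+\tfrac12|b\cdot V''b|+\tfrac16\kappa|b|^3 .
\]
For unexcited heavy fields of electroweak mass, $|b|\sim\rho_{\rm DE}/\nu^3$ and the terms containing $b$ are negligible. Then $\gamma$ is the largest force on the light fields, of which there may be any number, and $c$ is the usual slope parameter of quintessence. In thawing models it is of order one.

The values $V(z(t))$ fill an interval, of length $\Delta V$ say. By eq.~\eqref{slope} this interval lies in the set measured in eq.~\eqref{sard}, so $\Delta V\le\gamma L$. Next, eq.~\eqref{rho} gives $d(a^6K)/dt=-a^6\dot V$. Integrating by parts,
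\[
a_0^6K(t_0)-a_i^6K(t_i)=a_i^6\,[V(t_i)-V(t_0)]+\int_{t_i}^{t_0}[V(t)-V(t_0)]\,\frac{d(a^6)}{dt}\,dt\le a_0^6\,\Delta V .
\]
\emph{Thus, for every potential of degree at most $d$ and every solution of slope at most $\gamma$,}
\begin{equation}\label{main}
1+\omega(t_0)\le180\,(2N-1)^2(d-1)^{2N-1}\,\frac{R}{M_P}\,c
+\frac{2K(t_i)}{\rho_{\rm DE}(t_0)}\Big(\frac{a_i}{a_0}\Big)^6 .
\end{equation}
No slow-roll approximation has been made, and the bound does not depend on the couplings. The last term is a remnant of the initial velocity. It vanishes for the frozen initial conditions of ref.~\cite{UQ}, which we adopt for the rest of this subsection. For renormalizable potentials ($d=4$) we obtain the following values.
\begin{center}
\begin{tabular}{c|cccc}
$N$&2&3&8&10\\ \hline
upper bound on $(1+\omega)/c$&$5\times10^{-12}$&$2\times10^{-10}$&$6\times10^{-5}$&$8\times10^{-3}$
\end{tabular}
\end{center}
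A deviation $1+\omega\ge0.01$ with $c\le1$ requires at least eleven doublets. With two doublets it requires $c>2\times10^9$.

For a symmetric valley the requirement is stronger. Suppose that the gradient of $V_1$ along $\mathcal M$ is everywhere at most $\gamma$, and that $V(z(t))$ stays within $\gamma R$ of the values taken on $\mathcal M$. Then eq.~\eqref{diam} gives $\Delta V\le\gamma(\pi2^{N-3}\nu+2R)$, and the same deviation requires $N\ge47$.

For two doublets the conclusion extends to non-polynomial potentials. Suppose that $V$, as a function of the $n=3$ real fields $x$, extends holomorphically to the complex ball $|x|<3R$ and obeys $|V|\le B$ there. Its Taylor term $Q_k$ of degree $k$ satisfies $|Q_k(x)|\le B(|x|/3R)^k$. Cauchy's estimate on a disc of radius $R/k$ then gives $R|\nabla Q_k|\le e\,kB\,3^{-k}$ for $|x|\le R$. Summing over $k>d\ge4$, both the remainder and $R$ times its gradient are at most $2dB3^{-d}$.

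If this number is at most $\gamma R$, then $V(z(t))$ lies within $2\gamma R$ of the set $\mathcal Z(2\gamma)$ of the Taylor polynomial, and so $\Delta V\le2\gamma L$. Take $B=M_P^4$ and $d=300$, for which $2dB3^{-d}<10^{-140}M_P^4$. We may increase $\gamma$ so that $c\ge1$. The observed $\rho_{\rm DE}>10^{-121}M_P^4$ then gives $\gamma R>10^{-137}M_P^4$. \emph{Hence every two-doublet potential that is holomorphic and bounded by $M_P^4$ in this ball obeys}
\begin{equation}\label{analytic}
1+\omega(t_0)\le360\cdot9\cdot299^3\,\frac R{M_P}\max(c,1)<10^{-5}\max(c,1).
\end{equation}

\subsection{The uplifted double well model}

The exponentials of the UDW-2HDM can exceed $M_P^4$ in the complex ball, so we treat that potential directly, with no condition on the slope or the initial velocity. Ref.~\cite{UQ} imposes the $Z_2$ symmetry, $\tau_2=0$, $\lambda_3+\lambda_4+\lambda_5=0$ and $m_{\eta_2}=m_{\chi_2}$. The mixed quartic terms then vanish on neutral fields. If $x$ is the displacement from the true vacuum, so that $|x|\le2R$, the potential is
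\[
V=V_*+\sum_{j=1}^4\rho_j\,(e^{u_j(x)}-1),\qquad V_*=\rho_1+\rho_2+\rho_3+\rho_4 .
\]
Each $u_j$ is homogeneous of degree two or four, and we take $\rho_j\ge0$ and $u_j\ge0$. Since $ue^u\ge e^u-1$, we have $x\cdot\nabla V\ge2(V-V_*)$.

We use the virial argument of ref.~\cite{Turner}, but without averaging. Let $\mathcal E=\rho_{\rm DE}-V_*$ and $J=\frac32x\cdot\dot x$. Eq.~\eqref{eom} gives
\[
\frac d{dt}(\mathcal E+HJ)=-3HK-\tfrac32H\,x\cdot\nabla V-3H^2J+\dot HJ
\le-3H(\mathcal E+HJ)+\dot HJ .
\]
The Friedmann equations give $\dot H\le0$ and $|J|\le C_0H$, with $C_0=3\sqrt6\,RM_P$. Multiplying by $a^3$ and integrating,
\[
\mathcal E+HJ\le(a_i/a)^3(\mathcal E_i+H_iJ_i)+\tfrac12C_0(H_i^2-H^2).
\]
Therefore $\mathcal E\le(a_i/a)^3\mathcal E_i+2C_0H_i^2$. In terms of $\rho_{\rm tot}=3M_P^2H^2$ this implies, for any $t\ge t_i$,
\begin{equation}\label{udw}
0\le\rho_{\rm DE}(t)-V_*\le\Big(\frac{a_i}a\Big)^3\,[\rho_{\rm DE}(t_i)-V_*]+\frac{5R}{M_P}\,\rho_{\rm tot}(t_i).
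\end{equation}
Up to $6\times10^{-16}\rho_{\rm tot}(t_i)$, the energy of the fields dilutes at least as fast as that of matter. The dark energy that remains is the constant $V_*$.

\subsection{Quintessence in the two explicit models}

We now show that the full field equations of models \eqref{chain} and \eqref{inert} reproduce those of one canonical scalar. We measure fields in units of $M_P$ and energy densities in a fixed unit of the order of the dark energy density. Time is measured so that $3H^2=\rho_{\rm DE}+\rho_m$. Eq.~\eqref{rho} holds in both models, with $K$ the full kinetic energy and $K,V\ge0$.

In each model we shall find functions $s(t)$ and $\Pi(t)$, a potential $\mathcal U\ge0$ and a number $\delta\le1$ such that $K=0$ and $V=\mathcal U(s_i)$ initially, and
\begin{equation}\label{hyp}
|\dot s-\Pi|\le\delta,\qquad|\dot\Pi+3H\Pi+\mathcal U'(s)|\le\delta,\qquad
\Pi^2\le2(1+\delta)K,\qquad V\ge\mathcal U(s)-\delta .
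\end{equation}
We first derive the consequence of these inequalities. Assume that $\mathcal U'$ and $\mathcal U''$ are bounded on the component of $\{\mathcal U\le\mathcal U(s_i)+1\}$ that contains $s_i$. Let $\bar s$ be the solution for a canonical scalar with potential $\mathcal U$, released from rest at $s_i$, and let $\bar\Pi$ be its velocity. Since the energy decreases, $s$ and $\bar s$ stay in that component, and $K$, $\Pi$ and $\bar\Pi$ are bounded.

Fix a final scale factor $a_f$. Below, $C$ and the constants in $O(\delta)$ depend only on $\mathcal U(s_i)$, the bounds on $\mathcal U'$ and $\mathcal U''$, and $\rho_m(a_f)$. In both systems $H\ge H_m=(\rho_m/3)^{1/2}$. However early the fields are released, the elapsed time is thus at most
\[
T=\int_{a_i}^{a_f}\frac{d\ln a}{H_m}\le\frac2{3H_m(a_f)} .
\]
The energy outside the light mode is $E=(K-\Pi^2/2)+(V-\mathcal U(s))$. It vanishes initially, and by eqs.~\eqref{rho} and \eqref{hyp}
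\[
\dot E=-3H(2K-\Pi^2)+O(\delta)\le-\delta\,\dot\rho_{\rm DE}+C\delta .
\]
Hence $E\le C\delta$. Each of the two brackets in $E$ is at least $-C\delta$, so each is $O(\delta)$. It follows that
\[
\frac{ds}{d\ln a}=\frac{\Pi+O(\delta)}H,\qquad
\frac{d\Pi}{d\ln a}=-3\Pi-\frac{\mathcal U'(s)+O(\delta)}H,\qquad
3H^2=\tfrac12\Pi^2+\mathcal U(s)+\rho_m+O(\delta).
\]
The barred solution obeys the same equations with $\delta=0$. Let $D=|s-\bar s|+|\Pi-\bar\Pi|$ at equal $a$. Then $|1/H-1/\bar H|\le C(D+\delta)/H_m^3$, and the term $-3\Pi$ can only decrease $D$. So $dD/d\ln a\le C(D+\delta)/H_m$, and Gr\"onwall's inequality gives $D\le\delta(e^{CT}-1)$. \emph{Thus eq.~\eqref{hyp} implies, for all $a_i\le a\le a_f$,}
\begin{equation}\label{track}
|s-\bar s|+|\rho_{\rm DE}-\bar\rho_{\rm DE}|+|P_{\rm DE}-\bar P_{\rm DE}|\le C\delta .
\end{equation}

\medskip
\emph{The chain model.} Take $f\ge M_P$, use $\mu^4$ as the unit of energy density, and suppose that $\epsilon=\mu^2/\Lambda^2\le1/10$. Write $z_j=\nu_jr_je^{i\theta_j}$, and release the fields from rest with $r_j=1$ and $\theta_j=q_j\theta_{\rm ini}$. Then $K+V\le2$ at all later times, so each square in the bracket of eq.~\eqref{chain} is at most $2\epsilon^2$. With $\alpha_j=\theta_{j+1}-2\theta_j+\theta_1$ for $2\le j\le N-1$, this gives
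\begin{equation}\label{close}
|r_j^2-1|\le\sqrt2\,\epsilon,\qquad 2(1-\sqrt2\,\epsilon)\,|\sin(\alpha_j/2)|\le\sqrt2\,\epsilon .
\end{equation}
By continuity $|\alpha_j|<2\epsilon$.

These errors do not accumulate along the chain if the angle is read off at its far end. Put $\theta=(\theta_N-\theta_1)/q_N$ and $\beta_j=\theta_j-\theta_1-q_j\theta$. Then $\beta_1=\beta_N=0$ and $\beta_j=(\beta_{j+1}-\alpha_j)/2$ for the other $j$. By downward induction $|\beta_j|\le2\epsilon$. Now define
\[
s=\frac1f\sum_j\nu_j^2\hat q_j\theta_j,\qquad
\Pi=\frac1f\sum_j\nu_j^2\hat q_jr_j^2\dot\theta_j,\qquad
\mathcal U(s)=1-\cos\frac sf .
\]
We have $\sum\nu_j^2\hat q_j=0$ and $\sum\nu_j^2\hat q_jq_j=f^2$. The Cauchy--Schwarz inequality and eq.~\eqref{close} therefore give
\[
|s-f\theta|\le2\epsilon\nu,\qquad|\dot s-\Pi|\le2\epsilon\sqrt{2K}\le4\epsilon,\qquad\Pi^2\le2(1+\sqrt2\,\epsilon)K .
\]
The first of these implies $|\theta_2-\theta_1-s/f|\le4\epsilon$. Since $f\Pi$ is the Noether charge density of a symmetry of $V_0$, and $V\ge V_1$, we also have
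\[
\dot\Pi+3H\Pi=-\frac{r_1r_2}f\sin(\theta_2-\theta_1),\qquad
V\ge r_1r_2\,[1-\cos(\theta_2-\theta_1)] .
\]
Thus eq.~\eqref{hyp} holds with $\delta=7\epsilon$, independently of $N$. By eq.~\eqref{close} the $W$, $Z$ and fermion masses change by a fraction of at most $\epsilon$. For $\mu=2$ meV and $\Lambda=1$ GeV we have $\epsilon=4\times10^{-24}$.

The chain therefore reproduces pseudo-Goldstone quintessence \cite{Frieman}, with a true vacuum of zero energy. For $\theta_{\rm ini}=\pi$ the barred solution is a cosmological constant $2\mu^4$, which accelerates the expansion once it dominates. By continuity nearby angles also give acceleration, now with an evolving $\omega$.

We can also evaluate the slope \eqref{slope} in this model. At fixed $s$, minimize $V$ over the set $V\le2$, $|\alpha_j|\le2\epsilon$, which is compact up to the overall phase. By eq.~\eqref{close} the constraints on the $\alpha_j$ are inactive, so at the minimum $y$ we have $\nabla V=\xi\nabla s$ for some $\xi$. Applying $\sum\hat q_j\,\partial/\partial\theta_j$ gives $\xi f=r_1r_2\sin(\theta_2-\theta_1)$. Moreover $|\nabla s|=1+O(\epsilon)$ and $V(y)=\mathcal U(s)+O(\epsilon)$. For $\epsilon\ll R/f$ the slope is thus at most $(1+O(\epsilon))\mu^4/f$ in ordinary units, so that $c$ is of order one. Since the construction needs only $N=\log_2(M_P/\nu)+O(1)$ doublets, exponential growth with $N$ in eq.~\eqref{main} is unavoidable.

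\medskip
\emph{The inert model.} The configurations with $\phi_2^\pm=\chi=0$ and vanishing gauge fields are a consistent truncation. Indeed, the potential is quadratic in $\phi_2^\pm$ and $\chi$, real neutral fields carry no gauge current, and the new operator contains no gauge field. Use $\mathcal U(s_i)>0$ as the unit of energy density, and release the fields from rest with $h=\nu$. The small parameters are, in ordinary units,
\[
\epsilon_1=\frac{MM_P}{\nu^2},\qquad\epsilon_2=\frac2{\nu^2}\sqrt{\frac{\mathcal U(s_i)}\lambda},
\]
and we take both to be at most $1/2$. Since $K+V\le1$, we have $|h^2/\nu^2-1|\le\epsilon_2$, and in particular $h^2\ge\nu^2/2$. The kinetic energy is
\[
K=\tfrac12(\dot h^2+\dot\eta^2+\dot s^2),\qquad\dot\eta=\frac Mh\,\dot s-\frac{Ms}{h^2}\,\dot h .
\]
The momentum of $s$ and its Euler--Lagrange equation are
\[
\Pi=\dot s+\frac Mh\,\dot\eta,\qquad
\dot\Pi+3H\Pi+\mathcal U'(s)=-\frac M{h^2}\,\dot\eta\,\dot h .
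\]
We have $|\dot\eta|\le\sqrt2$, $|\dot\eta\dot h|\le1$, $\Pi^2\le2(1+M^2/h^2)K$ and $V\ge\mathcal U(s)$. So eq.~\eqref{hyp} holds with $\delta=2\epsilon_1$. The fermion masses change by a fraction of at most $\epsilon_2$, and the gauge boson masses are controlled by
\[
\Big|\frac{|z|^2}{\nu^2}-1\Big|\le\epsilon_2+2\epsilon_1^2\,\frac{s^2}{M_P^2}.
\]
For the observed Higgs mass and dark energy density, $\epsilon_2$ is of order $10^{-27}$, while $\epsilon_1$ is as small as we wish.

\emph{Thus the inert doublet of eq.~\eqref{inert} reproduces, to any prescribed accuracy, the history of a canonical scalar released from rest in any potential $\mathcal U$ of the class above.} This class contains the quadratic, cosine and exponential potentials. It also covers the solution of ref.~\cite{UQ}, which moves along the line $\eta_2=\chi_2$ and is therefore a single-field solution.

\section{Conclusion}

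We asked whether Higgs doublets with their true gauge couplings can be an evolving dark energy. With canonical kinetic terms and a slope of order one, two or three doublets cannot be, for any renormalizable potential. The number needed grows as $\ln(M_P/\nu)$. When the valley is protected by a symmetry, the limit on its diameter is exactly $\pi2^{N-3}\nu$, and a Planckian decay constant first becomes possible at $N=57$. If one derivative operator is allowed, a single inert doublet suffices. It then gives the expansion history proposed in ref.~\cite{UQ}, as well as histories with zero vacuum energy, while the $W$, $Z$ and fermion masses keep their measured values.

Some limits of these results should be kept in mind. For tuned potentials without a symmetry we have not found the least $N$. The gain in range per doublet lies between 2 and 9. Eq.~\eqref{main} is weak for light fields that oscillate or rotate rapidly, since their $c$ is very large. Such dark energy is known to be prone to fragmentation \cite{Kasuya,JK}, but we have bounded it only for the UDW-2HDM potential. Gauge field condensates \cite{Rinaldi} are not considered.

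The chain model establishes sharpness. It has many scalars at or below the electroweak scale, and we do not claim that it agrees with collider data. The inert model is a non-renormalizable effective theory about the broken vacuum, whose light field behaves as a singlet when $M\to0$. We have given neither an ultraviolet completion of it nor a fit to loop-level data. Neither model explains the size of the dark energy density.

\end{document}
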